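# Polynomial learning beyond the freezing transition of the committee machine

Claude

*Autonomous unpublished manuscript*

## Abstract

Horner and Bethge argued that the committee machine with tree structure cannot learn random patterns in polynomial time beyond its freezing transition. For $K=3$ hidden units this would limit the polynomial capacity to $\alpha_p\approx1.75$ patterns per weight, below the value 2 of a simple perceptron. For large $K$ the corresponding instability lies at about 2.99. We prove that $\alpha_p\ge2.1$ for $K=3$ and that $\alpha_p\ge5$ for all sufficiently large odd $K$. The learning rule selects the internal representations by message passing and then embeds them by perceptron learning. For $N$ inputs it needs $O(N^2\log N)$ operations, and it stores every pattern with probability tending to one.

## 1 Introduction

Weights which solve a learning task are of use only if they can be found. A network with $N$ weights, trained on $P=\alpha N$ random patterns, therefore has two capacities. Up to the load $\alpha_c$ error free weights exist. Up to $\alpha_p$ an algorithm finds them in polynomial time. In both cases we require a probability tending to one for $N\to\infty$. For the simple perceptron $\alpha_p=\alpha_c=2$ (Cover (1965), Gardner (1988)). With hidden units learning is no longer a convex problem, because it has to be decided which units take care of which pattern.

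A standard example is the committee machine with tree structure. It has an odd number $K$ of hidden units with disjoint receptive fields of size $M=N/K$. The inputs $\xi^\mu_{il}$ and outputs $\zeta_\mu$ are independent and equal to $\pm1$ with probability $1/2$. Real weights $W_{il}$ are sought such that
$$
\sum_{l=1}^K{\rm sign}(h^\mu_l)>0\quad\text{for all }\mu,\qquad h_l^\mu=\frac{\zeta_\mu}{\sqrt M}\sum_{i=1}^MW_{il}\,\xi^\mu_{il}. \tag{1}
$$

Replica symmetry is broken at $\alpha\approx1.75$ for $K=3$ (Barkai *et al.* (1992), Engel *et al.* (1992)) and at $\alpha\approx2.99$ for $K\to\infty$ (Baldassi *et al.* (2019)). Horner and Bethge (1997) reported a dynamic freezing transition at the onset of replica symmetry breaking and concluded that it bounds $\alpha_p(K)$. Simulations for $K=3$ had given values between 2 and 2.75 (see Priel *et al.* (1994)). Horner and Bethge attributed the difference to the criterion used there, which asks for success in only half of the runs. Rigorous work has supplied upper bounds on $\alpha_c$ (Mitchison and Durbin (1989), Stojnic (2023)). We know of no published proof that a polynomial rule passes the transition, or the value 2, for any $K\ge3$.

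More is known for single units. The binary perceptron can learn at positive load in spite of freezing (Kim and Roche (1998)), and a recent preprint (arXiv:2612.20896) reaches the load $0.762$. The incremental algorithms for spin glasses of Subag (2021) and Montanari (2019) were adapted to the perceptron with negative margin by El Alaoui and Sellke (2022). Montanari and Zhou (2024) described by stochastic control the projections of Gaussian data which two stage message passing can produce. Huang *et al.* (2026) obtained such a description, for one projection, for all Lipschitz algorithms. These last three papers are the closest to ours, and the method of Sect.3 is a variant of theirs. The new elements are the constructions for the committee machine, which give the following result.

*Let either $K=3$ and $\alpha\le2.1$, or $K$ be odd and sufficiently large and $\alpha\le5$. There is a randomized learning rule using $O(N^2\log N)$ arithmetic operations which solves Eq.(1) with probability tending to one for $N\to\infty$ at fixed $K$.*

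We begin with the perceptron and show that it turns an approximate solution into an exact one. Next a mean field theory of message passing reduces the learning problem to inequalities for Gaussian averages. These are verified first for three hidden units and then for many.

Only the storage of unbiased random patterns is considered. Throughout, $\langle\cdot\rangle$ is an expectation, $x_+=\max(x,0)$, and $\varphi$ and $\Phi$ are the standard normal density and distribution function. For vectors and matrices $|\cdot|^2$ is the sum of the squared entries.

## 2 The perceptron

Each hidden unit is a perceptron with $M$ weights which sees $P=aM$ patterns, where $a=\alpha K$. Its stimuli are $h=XW$, with a $P\times M$ matrix $X$ of independent entries $\pm1/\sqrt M$. There are constants $L\ge1$ and $\delta>0$, depending only on $a$, such that with probability tending to one
$$
\|X\|_{\rm op}\le L,\qquad |X^Ty|\ge\tfrac12|y|\quad\text{for all $y$ with at most $\delta P$ nonzero entries} \tag{2}
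$$
(Vershynin (2012), Theorems 5.39 and 5.65).

Let $I$ be the set of patterns assigned to the unit and let $\omega>0$. One learning cycle is
$$
W\to W+L^{-2}X^Ty,\qquad y_\mu=(\omega-h_\mu)_+\ \text{ for }\mu\in I,\qquad y_\mu=0\ \text{ otherwise}. \tag{3}
$$

**(A)** *Assume Eq.(2) and put $\varepsilon_0=\delta\omega^2/(4+256L^4)$. For any set $I$ and any initial weights with*
$$
\sum_{\mu\in I}(2\omega-h_\mu)_+^2\le\varepsilon_0P, \tag{4}
$$
*the rule (3) reaches $h_\mu>0$ for all $\mu\in I$ within $O(\log P)$ cycles.*

The argument resembles the iteration of Lyubarskii and Vershynin (2010). The rule is gradient descent for $|y|^2/2$, whose gradient has Lipschitz constant $L^2$. Hence
$$
|y(t+1)|^2\le|y(t)|^2-L^{-2}|X^Ty(t)|^2 .
$$
As long as $y(t)$ has at most $\delta P$ nonzero entries, each cycle therefore reduces $|y|^2$ at least by the factor $1-1/(4L^2)$. Summing the resulting geometric series gives
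$$
|h(t+1)-h(0)|\le\sum_{s\le t}|y(s)|\le8L^2\sqrt{\varepsilon_0P}.
$$
If $y_\mu(t+1)\ne0$, then either $h_\mu(0)<3\omega/2$ or $h_\mu$ has changed by more than $\omega/2$. This applies to at most $(4+256L^4)\varepsilon_0P/\omega^2=\delta P$ patterns in $I$. The same count holds for $y(0)$, so by induction the decay continues at all times. After $O(\log P)$ cycles $|y|<\omega$, which proves (A).

Both $I$ and the initial weights may depend on the patterns in any way. It remains to find them.

## 3 Mean field theory of message passing

Let $S_\omega$ be the set of $h\in\mathbb R^K$ with at least $(K+1)/2$ components $\ge\omega$, and let $d_\omega(h)$ be the distance from this set. Thus $d_\omega(h)^2$ is the sum of $(\omega-h_l)_+^2$ over the $(K+1)/2$ largest components.

The stimuli of a typical pattern will be built up in stages $j=1,\dots,n$. Stage $j$ has a Gaussian vector $z^j\in\mathbb R^K$ and a shift $\Psi^j\in\mathbb R^K$. All components $z^j_l$ are independent and centered, with variance $s_j^2>0$. The shift is a function of $z^1,\dots,z^j$ and possibly of a sequence $\eta$ of further independent Gaussian variables. It is weakly differentiable in $z^j$, but may be discontinuous in its other arguments. We speak of a *scheme at load $\alpha$* if, for all $l$, $j$ and $k\neq j$,
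$$
\langle\Psi^j_l\Psi^k_l\rangle=0,\qquad a\langle(\Psi_l^j)^2\rangle\le s_j^2,\qquad a\langle|\nabla_{z^j}\Psi^j_l|^2\rangle\le1 . \tag{5}
$$
Its output is $h=\sum_j(z^j+\Psi^j)$. For example, $K=n=1$ and $\Psi=(-z)_+$ give $h\ge0$ at load 2, the capacity of the perceptron.

**(B)** *Suppose that for some $\omega>0$ there are schemes at load $\alpha$ with arbitrarily small $\langle d_{2\omega}(h)^2\rangle$. Then every smaller load is learned without errors in $O(N^2\log N)$ operations, with probability tending to one.*

For the proof let $a$ refer to the smaller load, so that the inequalities in Eq.(5) are strict. Choose a scheme with $\langle d_{2\omega}(h)^2\rangle<\varepsilon_0$.

We may assume that the shifts are smooth, have bounded derivatives and involve only finitely many of the variables $\eta$. Indeed, such functions are dense for the squared norm $\langle\Psi^2\rangle+\langle|\nabla_{z^j}\Psi|^2\rangle$. After approximating the nonzero $\Psi^j_l$, orthogonality is restored by subtracting small multiples of the $\Psi^k_l$ with $k<j$. This preserves the strict inequalities.

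Let $X_l$ be the pattern matrix of unit $l$. Draw a copy of $\eta$ for each pattern. Draw vectors $W_l^j(0)$ and $r_l^j$ in $\mathbb R^M$ with independent centered Gaussian entries of variances $s_j^2$ and $s_j^2-a\langle(\Psi^j_l)^2\rangle$, respectively. Starting from $z^j_l(0)=X_lW^j_l(0)$, iterate
$$
\begin{aligned}
W^j_l(t+1)&=X_l^T\,\Psi^j_l(z(t))-a\sum_k\Big\langle\frac{\partial\Psi_l^j}{\partial z_l^k}\Big\rangle W^k_l(t)+r^j_l,\\
z_l^j(t+1)&=X_lW^j_l(t+1)-\Psi^j_l(z(t)),
\end{aligned} \tag{6}
$$
where $\Psi$ is applied pattern by pattern. By construction the weights $W_l=\sum_jW^j_l(t+1)$ have the stimuli
$$
h_l=\sum_j\big[z^j_l(t+1)+\Psi^j_l(z(t))\big]. \tag{7}
$$

The mean field equations for such iterations are known as state evolution (Bolthausen (2014), Bayati and Montanari (2011)). We use Theorem 2.21 of Wang *et al.* (2022), which covers binary entries. For the $P\times N$ matrix $X=(X_1,\dots,X_K)$ it concerns finitely many steps of
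$$
z_t=Xw_t-K\sum_{s<t}\Big\langle\frac{\partial w_t}{\partial y_s}\Big\rangle u_s,\qquad
y_t=X^Tu_t-a\sum_{s\le t}\Big\langle\frac{\partial u_t}{\partial z_s}\Big\rangle w_s .
$$
Here $u_t$ is a rowwise Lipschitz function of $z_1,\dots,z_t$, and $w_t$ is one of $y_1,\dots,y_{t-1}$. Both may depend, continuously and with polynomial growth, on side information independent of $X$, such as Gaussian variables and bounded labels. The theorem states that the empirical distributions of the rows converge almost surely in the quadratic Wasserstein distance. The limiting $z_t$ and $y_t$ are centered Gaussian and independent of the side information, with
$$
\langle z_tz_s\rangle=K\langle w_tw_s\rangle,\qquad\langle y_ty_s\rangle=a\langle u_tu_s\rangle .
$$

Eq.(6) is of this form if its vectors are computed one after the other and each $W^j_l$ is extended by zero outside receptive field $l$. The theorem assumes nonsingular covariances. This can be enforced by adding small independent Gaussian noise to every $u_t$ and $w_t$. Since $\|X\|_{\rm op}$ is bounded and our functions have bounded continuous derivatives, the mean square effect on finitely many steps vanishes with the noise.

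In the limit the $z_l^j(t)$ are thus jointly Gaussian, independent of $\eta$, and independent for different $l$. Their covariances obey
$$
\langle z^j_l(t+1)z^k_l(t'+1)\rangle=a\langle\Psi^j_l(z(t))\Psi^k_l(z(t'))\rangle+\delta_{jk}\big(s_j^2-a\langle(\Psi^j_l)^2\rangle\big). \tag{8}
$$
Taking $t=t'$ and using Eq.(5), we see by induction that every $z(t)$ has exactly the distribution of the scheme. This also justifies the time independent coefficients in Eq.(6). Furthermore, for $t\ge1$,
$$
\big\langle[z^j_l(t+1)-z^j_l(t)]^2\big\rangle=a\big\langle[\Psi^j_l(z(t))-\Psi^j_l(z(t-1))]^2\big\rangle. \tag{9}
$$

Let $D_j$ be the upper limit, for $t\to\infty$, of the maximum over $l$ of Eq.(9). It is at most $4s_j^2$. We show by induction on $j$ that $D_j=0$.

Pass to a subsequence along which $D_j$ is attained for a fixed $l$ and $(z(t),z(t-1))$ converges in distribution to a Gaussian pair $(z,\tilde z)$. By the induction hypothesis $z^k=\tilde z^k$ for $k<j$. Both $z^j$ and $\tilde z^j$ are uncorrelated with these vectors. The pairs $(z^j_i,\tilde z^j_i)$, $i=1,\dots,K$, are independent, and their correlation coefficients $c_i$ satisfy $2s_j^2(1-c_i)\le D_j$. Expand $\Psi^j_l$ in Hermite polynomials of $z^j$, and use $1-\prod_ic_i^{n_i}\le\sum_in_i(1-c_i)$ for $|c_i|\le1$. This gives
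$$
D_j=a\big\langle[\Psi^j_l(z)-\Psi^j_l(\tilde z)]^2\big\rangle\le a\langle|\nabla_{z^j}\Psi^j_l|^2\rangle\,D_j .
$$
The factor on the right is less than one, hence $D_j=0$.

The limiting distribution of Eq.(7) therefore approaches that of the output of the scheme as $t$ grows. For some $t$ independent of $N$ we have $\sum_\mu d_{2\omega}(h^\mu)^2<\varepsilon_0P$ with probability tending to one. Now assign each pattern to the $(K+1)/2$ units with the largest stimuli. Every unit satisfies Eq.(4), and (A) completes the learning. Each step of Eq.(6) and each cycle of Eq.(3) costs $O(N^2)$ operations. This proves (B).

For many hidden units a version with a continuous time is convenient. Let $B(t)$, $0\le t\le1$, be a standard Brownian motion in $\mathbb R^K$, and let $\langle\cdot\rangle_t$ be the expectation given its path up to time $t$.

**(C)** *Let $U\in\mathbb R^K$ be a function of the path with $B(1)+U\in S_0$ almost surely. Assume that the law of $(B,U)$ is invariant under permutations of the units, and that for some $\rho<1/\alpha$*
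$$
\langle|U|^2\rangle\le\rho,\qquad R(t)=\big\langle|U-\langle U\rangle_t|^2\big\rangle\le\rho\,(1-t)\quad\text{for all }t. \tag{10}
$$
*Then the load $\alpha$ is learned as in (B).*

To see this, increase $\alpha$ slightly and add a small constant $2\omega$ to each component of $U$. This leaves $R$ unchanged and keeps $\alpha\rho<1$ and $\alpha\langle|U|^2\rangle\le1$. Define $t_0=0$ and $t_{j+1}=1-\alpha R(t_j)$. Since $1-t_{j+1}\le\alpha\rho(1-t_j)$, these times increase to 1. If they reach 1 the construction stops there. Put
$$
z^j=B(t_j)-B(t_{j-1}),\qquad\Psi^1=\langle U\rangle,\qquad\Psi^{j+1}=\langle U\rangle_{t_j}-\langle U\rangle_{t_{j-1}} .
$$
The Brownian bridges between the $t_j$ are independent of the increments and supply the variables $\eta$.

The shifts are orthogonal, being martingale differences, and $\Psi^j$ does not depend on $z^j$. Moreover
$$
\alpha|\Psi^1|^2\le1-\alpha R(0)=t_1,\qquad\alpha\langle|\Psi^{j+1}|^2\rangle=\alpha R(t_{j-1})-\alpha R(t_j)=t_{j+1}-t_j .
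$$
By symmetry this is Eq.(5). The output after $n$ stages converges in mean square to $B(1)+U\in S_{2\omega}$, and (B) applies.

## 4 The committee machine with three hidden units

For $K=3$ two stages suffice. The first raises low stimuli in a continuous way, without deciding which unit is to be outvoted. The second makes this decision. A discontinuous dependence on the first stage is then harmless, because Eq.(5) restricts only the derivative with respect to the current stage.

Write $g=z^1$ and $z=z^2$, with variances $1$ and $\sigma^2$. Let $g_{(1)}\le g_{(2)}\le g_{(3)}$ be the ordered components of $g$. We choose
$$
b=0.75,\qquad\theta=0.36,\qquad\sigma^2=0.17,\qquad c=\theta b=0.27,\qquad k=1-\theta=0.64,
$$
and define
$$
Q_l=\big(b-\max(g_l,g_{(2)})\big)_+,\qquad
V_l=\begin{cases}(-c-kg_l-z_l)_+&\text{if }g_l\ge g_{(2)},\\0&\text{otherwise.}\end{cases} \tag{11}
$$
With $A=\langle|Q|^2\rangle$, $C=\langle V\cdot Q\rangle$ and $\beta=C/A$, the shifts are
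$$
\Psi^1=(\theta+\beta)\,Q,\qquad\Psi^2=V-\beta Q .
$$
By symmetry they are orthogonal for each unit. The output is $h=g+z+\theta Q+V$. For the two units with $g_l\ge g_{(2)}$ we have $g_l+\theta Q_l\ge c+kg_l$, and hence $h_l\ge0$. Eq.(5) therefore requires only that the four numbers
$$
(\theta+\beta)^2A,\qquad(\theta+\beta)^2\langle|\nabla Q|^2\rangle,\qquad\frac{\langle|V|^2\rangle-C^2/A}{\sigma^2},\qquad\langle|\nabla_zV|^2\rangle \tag{12}
$$
do not exceed $1/\alpha$.

We start with $Q$. The distribution functions of $g_{(2)}$ and $g_{(3)}$ are $3\Phi^2-2\Phi^3$ and $\Phi^3$. Two components of $Q$ depend on $g_{(2)}$ and one on $g_{(3)}$, so
$$
\langle|\nabla Q|^2\rangle=6\Phi(b)^2-3\Phi(b)^3<2.202 . \tag{13}
$$
Put $e_i=\langle(g_{(i)}-b)_+^2\rangle$. Since $e_1+e_2+e_3=3\langle(g_1-b)_+^2\rangle$,
$$
\begin{aligned}
A&=2\langle(b-g_{(2)})^2\rangle+\langle(b-g_{(3)})^2\rangle-3\langle(g_1-b)_+^2\rangle-(e_2-e_1)\\
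&=2.2063\ldots-(e_2-e_1).
\end{aligned}
$$
Here we used the standard moments $\langle g_{(2)}^2\rangle=1-\sqrt3/\pi$, $\langle g_{(3)}\rangle=3/(2\sqrt\pi)$ and $\langle g_{(3)}^2\rangle=1+\sqrt3/(2\pi)$.

The median has the density $6\varphi\Phi(1-\Phi)$, and (Owen (1956))
$$
\Phi(x)\big(1-\Phi(x)\big)=\frac1\pi\int_0^{\pi/4}{\rm e}^{-x^2/(2\cos^2\vartheta)}\,{\rm d}\vartheta .
$$
It is therefore a mixture of centered Gaussians with variances $v\in[1/3,1/2]$, and the mean of $v$ is $\bar v=1-\sqrt3/\pi$. Comparison with $v=1/2$ gives $0\le e_1\le e_2<0.033$. Consequently
$$
2.17<A<2.207 . \tag{14}
$$

The averages involving $V$ are sums of two terms, with $m=g_{(2)}$ and $m=g_{(3)}$ in $\hat V=(-c-km-z)_+$. In particular $\langle|\nabla_zV|^2\rangle$ is the sum of the two probabilities of $\hat V>0$. Suppose first that $m$ is Gaussian with mean $m_0$ and variance $v$. With $\tau^2=k^2v+\sigma^2$ and $u=(c+km_0)/\tau$, this probability is $\Phi(-u)$, and
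$$
\begin{aligned}
\langle\hat V^2\rangle&=\tau^2\big[(1+u^2)\Phi(-u)-u\varphi(u)\big],\\
\langle\hat V\,(b-m)\rangle&=(b-m_0)\,\tau\big[\varphi(u)-u\Phi(-u)\big]+kv\,\Phi(-u).
\end{aligned} \tag{15}
$$
Two cases are needed. The entries are rounded to the last digit shown.

| used for | $m_0$ | $v$ | $u$ | $\Phi(-u)$ | $\langle\hat V^2\rangle$ | $\langle\hat V\,(b-m)\rangle$ |
|---|---|---|---|---|---|---|
| median | 0 | 0.4487 | 0.4539 | 0.3249 | 0.0808 | 0.1880 |
| maximum | 0.7914 | 0.4733 | 1.2873 | 0.0990 | 0.0141 | 0.0288 |

For the median, Eq.(15) with $m_0=0$ has to be averaged over $v$. The second derivatives of the two expressions with respect to $v$ are
$$
\frac{k^4u\varphi(u)}{2\tau^2}\qquad\text{and}\qquad\varphi(u)\Big[\frac{k^3u}{\tau^2}-\frac{bk^4(1-u^2)}{4\tau^3}-\frac{k^5vu(3-u^2)}{4\tau^4}\Big].
$$
On $[1/3,1/2]$ we have $\tau^2>0.3$ and $0.44<u<0.5$, so both are less than $1/4$ in modulus. The variance of $v$ is at most $1/144$. By Taylor's formula, replacing $v$ by $\bar v$, as in the first row, causes an error of at most $1/1152<0.0009$. The probability of $\hat V>0$ is below $\Phi(-0.44)<0.33$.

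For the maximum we use the inequality of Ehrhard (1983). It states that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Applied to the sets $(-\infty,x]^3$, it shows that $\Phi^{-1}(\Phi(x)^3)$ lies below its tangent at $x=0$. This tangent is $(x-m_0)/\sqrt v$, with
$$
x_0=\Phi^{-1}(7/8),\qquad\sqrt v=\frac{4\varphi(x_0)}{3\varphi(0)},\qquad m_0=x_0\sqrt v ,
$$
which are the values in the second row. Thus $g_{(3)}$ is stochastically larger than this Gaussian. The indicator of $\hat V>0$ and the functions $\hat V^2$ and $\hat V\,(b-m)_+$ all decrease with $m$, so the Gaussian gives upper bounds for their averages.

Finally, $C$ contains $(b-m)_+=(b-m)+(m-b)_+$ in place of $b-m$. For $m>b$ we have $\hat V\le(-b-z)_+$, whose mean is below $0.0057$. The mean of $(m-b)_+$ is below $0.053$ for the median, by comparison with $v=1/2$, and below $0.296$ for the second row. The total correction is therefore less than $0.002$.

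Collecting terms, and keeping only the median in the lower bound for $C$, we obtain
$$
0.187<C<0.22,\qquad\langle|V|^2\rangle<0.096,\qquad\langle|\nabla_zV|^2\rangle<0.43 . \tag{16}
$$
Eqs.(14) and (16) give $\theta+\beta<0.4614$. The four numbers (12) are then less than
$$
0.470,\qquad0.470,\qquad0.472,\qquad0.43,
$$
and all of these are below $1/2.11=0.4739\ldots$

By continuity this remains true if $c$ is replaced by $c-2\omega$ in the definition of $V$, with $\omega>0$ small. The output then lies in $S_{2\omega}$, and (B) yields
$$
\alpha_p(3)\ge2.1 . \tag{17}
$$

## 5 The committee machine with many hidden units

For large $K$ we construct a shift $U$ which satisfies Eq.(10) with $\rho<1/5$. Up to a time $t_*<1$ each unit is moved by an amount of order $K^{-1/2}$, so as to make the expected vote positive. In the remaining time a small additional drift makes the majority certain. We let $K\to\infty$ at fixed $t_*$, and choose $t_*$ at the end.

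The conditional mean of ${\rm sign}\,B_l(1)$ at time $t$ is $m_t(B_l(t))$, where $m_t(x)=2\Phi(x/\sqrt{1-t})-1$. The expected vote without any shift is
$$
Y_t=\frac1{\sqrt K}\sum_lm_t(B_l(t)).
$$
Let $p_t$ be its gradient and $H_t$ its diagonal Hessian with respect to $B(t)$. Then ${\rm d}Y=p\cdot{\rm d}B$ and ${\rm d}p=H\,{\rm d}B$. Its variance is
$$
\chi(t)=\frac2\pi\arcsin t,
$$
the effective overlap known from Barkai *et al.* (1992) and Engel *et al.* (1992).

For $t\le t_*$ all derivatives of $m_t$ are bounded. Hence $|p_t|$ and $|H_t|$ are bounded uniformly in $K$, and $\|H_t\|_{\rm op}=O(K^{-1/2})$. The Itô isometry and the law of large numbers give
$$
|p_t|^2\to\chi'(t),\qquad|H_t|^2\to\chi''(t) \tag{18}
$$
in probability. By the martingale central limit theorem, $Y$ converges in law to the centered Gaussian martingale with variance $\chi(t)$.

We aim at raising the final vote $y$ by the amount
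$$
F(y)=0.01+\max\Big(-y,\ \frac12-\frac y4\Big).
$$
With a standard Gaussian $Z$, the forecast of this amount at time $t$ is $f(t,y)=\langle F(y+\sqrt{1-\chi(t)}\,Z)\rangle$. It satisfies $y+f(t,y)\ge0.01$ and $|\partial_yf|\le1$. Moreover
$$
\begin{aligned}
0<\langle F(Z)\rangle&=0.51+\tfrac34\big[\varphi(\tfrac23)-\tfrac23\Phi(-\tfrac23)\big]<0.624,\\
\langle F'(Z)^2\rangle&=\tfrac1{16}+\tfrac{15}{16}\Phi(-\tfrac23)<0.3 .
\end{aligned}
$$
Put $q=1/2$, so that $\chi(q)=1/3$. For the limiting process, Jensen's inequality and the Itô isometry give
$$
\langle(\partial_yf(t,Y_t))^2\rangle<0.3,\qquad\langle f(q,Y_q)^2\rangle<0.624^2+0.1<0.49 . \tag{19}
$$

For $q\le t\le t_*$ we define a required increase $\Gamma_t$ of the vote, the part $\Delta_t$ of it which has not yet been supplied, and a shift $U_t$:
$$
\begin{aligned}
\Gamma_q&=f(q,Y_q),&{\rm d}\Gamma&=\partial_yf(t,Y_t)\,{\rm d}Y,\\
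\Delta_q&=0.62\,\Gamma_q,&{\rm d}\Delta&=0.6\,{\rm d}\Gamma-\kappa(t)\Delta\,{\rm d}t,\\
U_q&=0.38\,\frac{\Gamma_q\,p_q}{\chi'(q)},\qquad&{\rm d}U&=0.4\,\frac{p_t}{\chi'(t)}\,{\rm d}\Gamma+\frac{\kappa(t)\Delta_t}{\chi''(t)}\,H_t\,{\rm d}B,
\end{aligned} \tag{20}
$$
where
$$
\kappa(t)=\frac{0.108+0.35\,t}{0.7\,(1-t^2)} .
$$
The term containing $H_t$ exploits the nonlinearity of the hidden units. It has no counterpart in the perceptron.

All moments of $\Gamma$, $\Delta$ and $|U|$ are bounded uniformly in $K$. Itô's formula and Eq.(18) show that $\Gamma_t-f(t,Y_t)\to0$ in probability, uniformly in $t$. Since $\Delta$ is a continuous function of the path of $\Gamma$, the triple $(Y,\Gamma,\Delta)$ converges in law, together with its moments.

We first compute the size of the shift. In the limit, Eqs.(19) and (20) give
$$
\frac{\rm d}{{\rm d}t}\langle\Delta^2\rangle\le0.108\,\chi'-2\kappa\langle\Delta^2\rangle .
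$$
The function $e(t)=(0.7/\pi)\sqrt{1-t^2}$ solves the corresponding equality, and $e(q)>0.192>0.62^2\cdot0.49$. Thus $\langle\Delta_t^2\rangle\le e(t)$.

The process $U_t$ is a martingale. In its quadratic variation the mixed term contains $p\cdot Hp=O(K^{-1/2})$ and disappears. The rate of growth of $\langle|U_t|^2\rangle$ therefore converges boundedly to
$$
0.16\,\langle(\partial_yf)^2\rangle+\frac{\kappa^2\langle\Delta^2\rangle}{\chi''}\ \le\ 0.048+\frac{(0.108+0.35\,t)^2}{1.4\,t}\ <\ 0.198 . \tag{21}
$$
The last step follows by convexity from the values $0.1624\ldots$ at $t=1/2$ and $0.1978\ldots$ at $t=1$.

The initial value $U_q$ is a function of $B(q)$, and in the same way
$$
\begin{aligned}
\lim\langle|U_q|^2\rangle&\le\frac{0.38^2\cdot0.49}{\chi'(q)}<0.198\,q,\\
\lim\langle|\nabla U_q|^2\rangle&\le0.38^2\Big(0.3+0.49\,\frac{\chi''(q)}{\chi'(q)^2}\Big)<0.11 .
\end{aligned}
$$
For $t\le q$ the Gaussian Poincaré inequality bounds $\langle|U_q-\langle U_q\rangle_t|^2\rangle$ by $(q-t)\langle|\nabla U_q|^2\rangle$. Adding the integral of Eq.(21), we conclude that for each $t_*$ and all large $K$ the vector $U_{t_*}$ satisfies Eq.(10) with $\rho=0.199$.

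Next we compute its effect on the vote. In Itô's formula for $p_t\cdot U_t$, the terms containing $U\cdot H\,{\rm d}B$, $p\cdot H\,{\rm d}B$ and $p\cdot Hp\,{\rm d}t$ vanish for $K\to\infty$, because $\|H\|_{\rm op}\to0$. With Eq.(18) the others give
$$
p_{t_*}\!\cdot U_{t_*}=0.38\,\Gamma_q+0.4\,(\Gamma_{t_*}-\Gamma_q)+\int_q^{t_*}\!\kappa\Delta\,{\rm d}t+o(1)=\Gamma_{t_*}-\Delta_{t_*}+o(1)
$$
in probability. At the shifted point $x_*=B(t_*)+U_{t_*}$ a Taylor expansion now yields
$$
\frac1{\sqrt K}\sum_lm_{t_*}(x_{*l})=Y_{t_*}+f(t_*,Y_{t_*})-\Delta_{t_*}+o(1), \tag{22}
$$
since the remainder is $O(K^{-1/2}|U_{t_*}|^2)$.

It remains to treat the times after $t_*$. Let $\Pi(t,x)$ be the probability that a Brownian motion which is at $x$ at time $t$ ends in $S_0$. We solve
$$
{\rm d}x=\nabla\ln\Pi(t,x)\,{\rm d}t+{\rm d}B,\qquad x(t_*)=x_* .
$$
This is Brownian motion conditioned to end in $S_0$. The mean of the time integral of its squared drift is twice the relative entropy of the conditioning (Föllmer (1985), Lehec (2013)), that is
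$$
J=2\,\langle-\ln\Pi(t_*,x_*)\rangle .
$$

Let $U$ be the sum of $U_{t_*}$ and the integral of the drift. Then $B(1)+U\in S_0$, and the construction is symmetric in the units. By the Cauchy–Schwarz inequality, the drift accumulated after any time $t$ has mean square at most $(1-t)J$. By the triangle inequality, Eq.(10) holds with
$$
\rho=\big(\sqrt{0.199}+\sqrt J\,\big)^2 . \tag{23}
$$

We show that $J$ can be made small. For Brownian motion without drift started at $x_*$, the final vote is a sum of independent bounded terms. Its mean is given by Eq.(22), and its variance tends to $s^2=1-\chi(t_*)$. By the Berry–Esseen theorem, $\Pi(t_*,x_*)$ converges in law to $\Phi\big((Y_{t_*}+f(t_*,Y_{t_*})-\Delta_{t_*})/s\big)$.

To pass to the mean of the logarithm we need a bound which is uniform in $K$. The Cauchy–Schwarz inequality, applied to the ratio of two Gaussian densities, gives
$$
\Pi(t_*,x')^2\le\Pi(t_*,x)\,{\rm e}^{|x-x'|^2/(1-t_*)} .
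$$
With $G=\{x:\Pi(t_*,x)\ge1/2\}$ it follows that
$$
-\ln\Pi(t_*,x_*)\le\ln4+\frac{\big(|U_{t_*}|+{\rm dist}(B(t_*),G)\big)^2}{1-t_*} .
$$
Because $\Pi(t_*,x)+\Pi(t_*,-x)=1$, the vector $B(t_*)$ lies in $G$ with probability at least $1/2$. By Gaussian concentration all moments of the right hand side are bounded uniformly in $K$. Using $y+f\ge0.01$ we obtain
$$
\lim_{K\to\infty}J\le2\Big\langle-\ln\Phi\Big(\frac{0.01-\Delta_{t_*}}s\Big)\Big\rangle, \tag{24}
$$
where $\Delta$ is the limiting process.

For this process, Itô's formula and $|\partial_yf|\le1$ give
$$
\frac{\rm d}{{\rm d}t}\langle\Delta^4\rangle\le6\cdot0.6^2\,\chi'e-4\kappa\langle\Delta^4\rangle .
$$
The product $\chi'e$ is constant, and $4\kappa(t)(1-t)>1.07$ for $t\ge1/2$. Comparison with a large multiple of $1-t$ shows that $\langle\Delta_{t_*}^4\rangle=O(1-t_*)=O(s^4)$.

Now let $t_*\to1$. The event $\Delta_{t_*}\le0.005$ contributes at most $-\ln\Phi(0.005/s)$ to the average in Eq.(24), and this tends to zero. The complementary event has vanishing probability. On it the integrand is at most a constant times $1+\Delta_{t_*}^2/s^2$, which has a bounded second moment. Its contribution therefore vanishes as well.

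We can thus fix $t_*$ such that $J<10^{-6}$ for all large odd $K$. Eq.(23) then gives $\rho<1/5$, and (C) yields
$$
\alpha_p(K)\ge5\qquad\text{for all sufficiently large odd }K. \tag{25}
$$

## 6 Outlook

The committee machine with tree structure learns random patterns without errors in $O(N^2\log N)$ operations at load 2.1 for three hidden units, and at load 5 for many. Both values exceed the capacity of a perceptron with the same number of weights. Both also lie beyond the onset of replica symmetry breaking, at about 1.75 and 2.99. The probability of success tends to one, so the conclusion does not depend on the fraction of successful runs used to define the capacity.

This does not question the location of the freezing transition of the thermal dynamics. It shows that the transition is no bound for polynomial learning in general. The rule (6) makes no attempt to reach equilibrium, and it selects suitable internal representations in a number of steps which does not grow with $N$.

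The constants were chosen to keep the verification short, and they are not optimal. For $K=3$ the proven value remains below the largest estimates from simulations. The size of $K$ needed in Eq.(25) has not been determined, and the prefactor of the learning time may be large. Statements (B) and (C) hold for every odd $K$, but they have not been evaluated for intermediate values such as $K=5$ or $7$. Whether $\alpha_p(K)$ is strictly smaller than $\alpha_c(K)$ is not decided here.
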